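# Approximating independent sets in subcubic graphs beyond 7/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 1.163-approximation for Maximum Independent Set in graphs of maximum degree three. The best previous ratios were 1.1972… + ε for these graphs and 7/6 + ε for 3-regular graphs. We also give a randomized 1.18-approximation running in O(n log³ n) time. This improves both the ratio and the running time of the O(n²)-time 5/4-approximation of Krysta, Mari and Zhi.

## 1. Introduction

A graph is *subcubic* if its maximum degree is at most 3. We write α(G) for the independence number and n for the number of vertices of the input graph G.

### Previous results

Krysta, Mari and Zhi [KMZ] proved that minimum-degree greedy with suitable tie-breaking is a 5/4-approximation on subcubic graphs and runs in O(n²) time. No tie-breaking rule does better [HY], so a smaller ratio requires a different kind of algorithm.

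Smaller ratios are known from local search, with running times that are polynomials of high degree. Building on Berman and Fürer [BFü], Berman and Fujito [BFu] obtained 6/5 + ε for subcubic graphs and 7/6 + ε for 3-regular graphs. Chlebík and Chlebíková [CC] improved the first ratio to 3 − √13/2 + ε ≈ 1.1972. To our knowledge these are the best known ratios.

### New results

**Theorem 1.** Let G be a subcubic graph on n vertices.

**(a)** A deterministic polynomial-time algorithm finds an independent set of size at least 0.86·α(G). Its ratio is 50/43 < 1.163 < 7/6.

**(b)** A randomized algorithm running in O(n log³ n) time finds an independent set of size at least α(G)/1.18, with probability at least 1 − 1/n.

| Source | Graphs | Ratio | Time |
|---|---|---|---|
| [KMZ] | subcubic | 1.25 | O(n²) |
| [CC] | subcubic | 1.1972… + ε | polynomial |
| [BFu] | 3-regular | 1.1666… + ε | polynomial |
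| Theorem 1(b) | subcubic | **1.18** | O(n log³ n), randomized |
| Theorem 1(a) | subcubic | **1.163** | polynomial |

**Corollary 2.** Minimum Vertex Cover in subcubic graphs has a deterministic polynomial-time 1.14-approximation and a randomized O(n^{3/2})-time 1.153-approximation.

The previous vertex cover ratios were about 1.165 in polynomial time, which follows from [CC], and 6/5 in O(n²) time [KMZ].

Running times count arithmetic operations and Gaussian samples. All error tolerances below are constants, so exact real arithmetic is not needed. The hidden constants are large, and we make no claim of practicality.

### Method and credit

We orient the edges by the signs of correlated Gaussian variables and take the sources of the orientation. The covariance matrix is chosen by a semidefinite program.

Fix a maximum independent set I. Local search can lose substantially only if many vertices have at least three neighbours in I. We show that the guarantee for the Gaussian algorithm increases with the number of such vertices of degree three. Taking the best of the resulting sets gives the theorem.

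Several ingredients are known.

- The reductions in Section 2 are standard; see [CKJ] for folding.
- The local search analysis adapts [HS], [BFü] and the peeling argument of [CGM].
- Rounding by Gaussian signs is due to [GW]. Harangi and Virág [HV] used Gaussian local maxima and the trivariate orthant formula to bound the independence ratio of vertex-transitive graphs. Lemma 5 is a symmetrization inequality in the spirit of theirs.
- The solver uses matrix multiplicative weights [AK], as in Steurer's fast algorithms for constraint satisfaction [St]. Derandomization by dimension reduction follows the idea of [EIO].

The new parts are the program on edge variables, its local analysis (Lemma 7), and the trade-off with local search (Proposition 8).

Throughout, y⁺ = max(y, 0).

## 2. Removing vertices of small degree

For a graph H, let P(H) = Σ_v (d(v) − 3)⁺.

**Lemma 3.** From a subcubic graph G one can compute in linear time a possibly empty graph H with at most n vertices, at most 3n/2 edges, and all degrees between 3 and 9. For 0 ≤ r ≤ 7/8, any independent set of H of size at least

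rα(H) − (1 − r)P(H) − y

can be converted in linear time into an independent set of G of size at least rα(G) − y.

*Proof.* Apply the following rules while possible, giving priority to the first.

1. Delete a vertex of degree at least 10.
2. If d(v) ≤ 2 and the neighbours of v form a clique, delete v and its neighbours.
3. If v has exactly two neighbours a and b, and they are nonadjacent, contract {a, v, b} to one vertex and remove parallel edges.

Degrees remain bounded, so this takes linear time. No rule increases the number of edges.

Rule 1 decreases α by at most one. Rules 2 and 3 decrease α by exactly one, and undoing either enlarges any given independent set by one. For rule 2, add v. For rule 3, replace the contracted vertex by a and b if it is in the set, and otherwise add v.

Suppose rule 1 is used ℓ times, and rules 2 and 3 are used k times in total. Then α(G) ≤ α(H) + k + ℓ.

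Rule 1 decreases P by at least 7, and rule 2 does not increase it. Rule 3 increases P by at most one, because the new vertex has degree at most d(a) + d(b) − 2 and no other degree increases. Since P(G) = 0, we get P(H) ≤ k − 7ℓ. The lifted set therefore has size at least

rα(H) − (1 − r)(k − 7ℓ) + k − y = r(α(H) + k) + 7(1 − r)ℓ − y ≥ rα(G) − y. ∎

## 3. Local search

For an independent set I of a graph J, define

Q(J, I) = Σ_{u∉I} (|N(u) ∩ I| − 2)⁺.

**Lemma 4.** Fix ε > 0 and c ∈ {2, 3}. Given a graph J with at most n vertices and maximum degree at most 9, one can find an independent set A such that every independent set I satisfies

|A| ≥ |I| − Q(J, I)/c − εn.

The algorithm is deterministic. It takes linear time for c = 2 and polynomial time for c = 3.

*Proof.* An *improvement* of A is an independent set S, disjoint from A, with |N(S) ∩ A| < |S|. Start from A = ∅. While there is an improvement S of size at most s, replace A by (A ∖ N(S)) ∪ S. We take s to be a large constant if c = 2, and a large constant times log n if c = 3.

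If S is an inclusion-minimal improvement, then S ∪ (N(S) ∩ A) is connected and has fewer than 2s vertices. Each vertex lies in 2^{O(s)} connected sets of this size, and there are at most n improvement steps. So the time is polynomial. For constant s, only O(1) vertices need to be re-examined after each step, so the time is linear.

For the analysis, start with A′ = A ∖ I and B′ = I ∖ A. Call this pair *t-expanding* if every S ⊆ B′ with |S| ≤ t has at least |S| neighbours in A′. Initially it is s-expanding.

A *leaf* is a vertex of B′ with exactly one neighbour in A′. If the pair is t-expanding with t ≥ 2, distinct leaves have distinct neighbours. While there are more than εn leaves, delete all leaves from B′ and their neighbours from A′. This preserves the identity |B′| − |A′| = |I| − |A|.

One such round turns a t-expanding pair into a (t/10)-expanding pair. Indeed, given a subset S of the new B′, add to it each deleted leaf whose neighbour is adjacent to S. This adds some number k ≤ 9|S| of vertices. The enlarged set has exactly k more neighbours in the old A′ than S has in the new A′.

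There are at most 1/ε rounds. The final pair has at most εn leaves and is s′-expanding, where s′ = s·10^{−1/ε} ≥ 2. Let e be the number of edges between A′ and B′. Then

2|B′| − εn ≤ e ≤ 2|A′| + Q(J, I).  (1)

This proves the case c = 2.

For c = 3, form a multigraph on A′ with one edge for each vertex of B′ that has exactly two neighbours in A′. By expansion, no subgraph with at most s′ edges has more edges than vertices. We claim that the multigraph has at most (1 + ε)|A′| edges.

Grow a ball around any vertex until the next layer has at most ε/9 times as many vertices as the ball. This happens at a radius ρ = O(log n). Suppose the ball spans more edges than vertices. Then two edges outside its breadth-first tree, together with the tree paths from their ends to the root, form a subgraph with more edges than vertices and at most 4ρ + 2 edges. This is impossible when s is a large enough multiple of log n.

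Deleting the ball therefore removes at most 1 + ε edges per deleted vertex. Repeating this on the remaining multigraph proves the claim.

It follows that e ≥ 3|B′| − (1 + ε)|A′| − 2εn. With the upper bound in (1), this gives 3(|B′| − |A′|) ≤ Q(J, I) + 3εn. ∎

## 4. Gaussian inequalities

For a positive definite matrix Γ, let ω(Γ) be the probability that all coordinates of a centred Gaussian vector with covariance Γ are positive. Let ρ_ij = Γ_ij/√(Γ_ii Γ_jj).

We use two classical formulas. Coordinates i and j have different signs with probability 1/2 − (arcsin ρ_ij)/π. In dimension three,

ω(Γ) = 1/8 + (arcsin ρ₁₂ + arcsin ρ₁₃ + arcsin ρ₂₃)/(4π).

Define f(t) = arcsin(2t) for 0 ≤ t ≤ 1/2, and f(t) = 3 arcsin t for 1/2 ≤ t ≤ 1. This function is continuous and increasing.

**Lemma 5.** Let Γ be a positive definite 3 × 3 matrix with nonnegative entries, and let t = (Γ₁₂ + Γ₁₃ + Γ₂₃)/tr Γ. Then ω(Γ) ≥ 1/8 + f(t)/(4π).

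*Proof.* Let λ be the largest eigenvalue of the matrix with zero diagonal and off-diagonal entries ρ_ij. Then max ρ_ij ≤ λ ≤ 2. The Rayleigh quotient of the vector (√Γ_ii)_i shows that λ ≥ 2t. The case λ = 0 is trivial, so assume λ > 0.

Write the three correlations as λ sin β₁, λ sin β₂ and λ sin β₃, with β_i ∈ [0, π/2]. The characteristic equation becomes

sin²β₁ + sin²β₂ + sin²β₃ + 2 sin β₁ sin β₂ sin β₃ = 1.

Equivalently, (sin β₃ + sin β₁ sin β₂)² = cos²β₁ cos²β₂. Hence sin β₃ = cos(β₁ + β₂), and so β₁ + β₂ + β₃ = π/2.

The increasing function u(β) = arcsin(λ sin β) satisfies

u′(β)² = 1 + (λ² − 1)/(1 − λ² sin²β).

If λ ≥ 1, then u is convex on its domain within [0, π/2], so Σ u(β_i) ≥ 3u(π/6) = f(λ/2). If λ < 1, then u is concave and u(0) = 0, so Σ u(β_i) ≥ u(π/2) = f(λ/2). Finally, f(λ/2) ≥ f(t). ∎

### Patterns

For 3 ≤ d ≤ 9 we define a finite set of *patterns* z ∈ ℝ^d, each with a value val(z).

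For d = 3, the patterns are the permutations of the following vectors.

| z | (1, 1, 0) | (1, 1, 1) | (1, 1, 1.2) | (1, 1.2, 1.2) | (1.2, 1.2, 1.2) |
|---|---|---|---|---|---|
| val(z) | 0.25 | 0.439 | 0.446 | 0.453 | 0.4655 |

For d ≥ 4, the patterns are all vectors in {0, 1}^d. A pattern with i ones has

val(z) = 1/2 − d/8 + 0.1085·i(i − 1)/(d − 1).

For a pattern with d = 3, put

g(z) = z₁z₂ + z₁z₃ + z₂z₃,  ℓ_z(t) = g(z) − 1 − (‖z‖² − 2)t.

For a ∈ {0, 1/2} and t ∈ [a, 1], put

m_a(t) = (t − a)/(arcsin t − arcsin a),

extended continuously to t = a. This function is positive.

**Lemma 6.**

(i) For t ∈ [0, 1], we have m₀(t) ≤ 0.733(2 − t).

(ii) For t ∈ [1/2, 1] and every pattern z ∈ ℝ³, we have (8π/3)(val(z) − 1/4)·m_{1/2}(t) ≤ ℓ_z(t).

*Proof.* Let h_y(t) = √(1 − (a + y(t − a))²), which is concave in t. Then 1/m_a(t) = ∫₀¹ dy/h_y(t). By Cauchy–Schwarz,

m_a(t) = min { ∫₀¹ w(y)² h_y(t) dy : ∫₀¹ w(y) dy = 1 }.

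So m_a is concave and lies below each of its tangent lines. The tangent at t = sin φ is determined by

m_a = (sin φ − a)/(φ − arcsin a),  m_a′ = (1 − m_a/cos φ)/(φ − arcsin a).

It suffices to check each inequality at the two ends of its interval, with m_a replaced by one tangent line.

For (i), the tangent with φ = 1.1 is less than 1.448 at t = 0 and less than 0.733 at t = 1.

For (ii), both sides vanish when z = (1, 1, 0). For the other patterns, the table gives upper bounds on c = (8π/3)(val(z) − 1/4) and on the endpoint values of a tangent line T.

| z | c | φ | T(1/2) | T(1) | ℓ_z(1/2) | ℓ_z(1) |
|---|---|---|---|---|---|---|
| (1, 1, 1) | 1.584 | 0.95 | 0.929 | 0.620 | 1.5 | 1 |
| (1, 1, 1.2) | 1.643 | 1.105 | 1.020 | 0.584 | 1.68 | 0.96 |
| (1, 1.2, 1.2) | 1.701 | 1.192 | 1.115 | 0.564 | 1.9 | 0.96 |
| (1.2, 1.2, 1.2) | 1.806 | 1.24 | 1.193 | 0.553 | 2.16 | 1 |

In every row, cT ≤ ℓ_z at both endpoints. ∎

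**Lemma 7.** For every δ > 0 there is ξ > 0 such that, for 3 ≤ d ≤ 9 and every random pattern z ∈ ℝ^d,

ω(E[zzᵀ] + ξ·Id) ≥ E val(z) − δ.

*Proof.* First let d = 3, and put t = E g(z)/E‖z‖². Every pattern satisfies ‖z‖² ≥ 2 and ‖z‖²/2 ≤ g(z) ≤ ‖z‖². Hence t ∈ [1/2, 1], and adding ξ·Id changes the ratio in Lemma 5 by at most 3ξ/2.

Since f is uniformly continuous, for small ξ Lemma 5 gives

ω + δ ≥ 1/8 + 3(arcsin t)/(4π) = 1/4 + (3/(8π))·(2t − 1)/m_{1/2}(t).

By the definition of t, we have E ℓ_z(t) = 2t − 1. So the right side equals

E[ 1/4 + (3/(8π))·ℓ_z(t)/m_{1/2}(t) ],

which is at least E val(z) by Lemma 6(ii).

Now let d ≥ 4. If the d signs are not all equal, then at least d − 1 pairs of signs differ. The all-positive and all-negative outcomes are equally likely. Therefore

ω ≥ 1/2 − (1/(2(d − 1))) Σ_{j<k} (1/2 − (arcsin ρ_jk)/π)

 = 1/2 − d/8 + (1/(2π(d − 1))) Σ_{j<k} arcsin ρ_jk.

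Let p = E z_j z_k and t = 2p/(1 + p). Since z_j² + z_k² ≤ 1 + z_j z_k, the AM–GM inequality gives

ρ_jk ≥ 2p/(1 + p + 2ξ) ≥ t − 2ξ.

By Lemma 6(i), arcsin t ≥ t/(0.733(2 − t)) = p/0.733.

The sum of p over all pairs is E[i(i − 1)/2], where i is the number of ones in z. The claim follows from 1/(4π·0.733) > 0.1085 and the uniform continuity of arcsin. ∎

## 5. A vector of large value

Let H be the graph from Lemma 3. For each edge e = uv, fix signs σ_{u,e} = −σ_{v,e} ∈ {±1}. For x ∈ ℝ^{E(H)}, write x[v] = (σ_{v,e} x_e)_{e∋v}.

Call v a *source* of x if all coordinates of x[v] are positive. The sources of any vector form an independent set.

Call x *admissible* if, for every v, either x[v] or −x[v] is a pattern. Let Val(x) be the sum of the values of these patterns.

Fix a maximum independent set I of H. Its vertices are *black* and all others are *white*. A vertex is *low* if it has degree 3, and *high* otherwise. We use the following notation:

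- α = α(H), P = P(H) and Q = Q(H, I);
- b is the number of high black vertices;
- U is the set of low white vertices whose three neighbours are all low and black.

**Proposition 8.** There is an admissible vector x with

Val(x) ≥ 0.814α + 0.306b + 0.1005|U| + 0.011Q − 0.186P.  (2)

*Proof.* **A cut.** Every white vertex has a black neighbour. Among the low white vertices with exactly one black neighbour, choose an inclusion-maximal independent set F. No black vertex has two neighbours in F, since replacing it by those two would enlarge I.

Call the vertices of I ∪ F *positive* and all others *negative*. An edge is a *cut edge* if its ends have different signs, and a *wall* otherwise.

Each vertex of F meets exactly one wall, which leads to its black neighbour. Each black vertex meets at most one wall, which leads to F. Each low negative vertex meets at most one wall, because it has either two black neighbours or, by the maximality of F, a black neighbour and a neighbour in F.

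**The vector.** Call a vertex of U *heavy* if none of its neighbours meets a wall. Put a_e = 0 on walls, a_e = 1.2 on edges at heavy vertices, and a_e = 1 on all other edges. Set x_e = 0 on walls. For a cut edge e with positive end v, set x_e = σ_{v,e} a_e.

Then x[v] = ±(a_e)_{e∋v} for every v. The entry 1.2 occurs only at low vertices that meet no wall, and every low vertex meets at most one wall. So x is admissible.

**Discharging.** Give each vertex the value of its pattern as its initial charge. Move charge by the following rules.

1. Along each cut edge, the negative end gives 1/8 to the positive end.
2. Each vertex of F gives 1/2 to its black neighbour.
3. Each heavy vertex receives 0.007 from each neighbour.
4. Each low black vertex that meets a wall gives 0.05 to each neighbour in U.

We check that every vertex ends with at least its contribution to the right side of (2).

*Low black vertices need 0.814.* If such a vertex meets no wall and has k heavy neighbours, its initial charge is at least 0.439 + 0.007k. It ends with at least 0.439 + 3/8 = 0.814. If it meets a wall, it ends with at least 1/4 + 2/8 + 1/2 − 0.1 = 0.9.

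*High black vertices need 1.12 − 0.186(d − 3), which is at most 0.934.* Without a wall, the final charge is 1/2 + 0.1085d ≥ 0.934. With a wall, it is 7/8 + 0.1085(d − 2) > 1.

*Vertices of U need 0.1005 + 0.011 = 0.1115.* A heavy vertex ends with 0.4655 − 3/8 + 0.021 = 0.1115. Any other vertex of U ends with at least 0.439 − 3/8 + 0.05 = 0.114.

*Other low white vertices need 0.011 if they have three black neighbours, and 0 otherwise.* A vertex of F ends with 1/4 + 2/8 − 1/2 = 0. A negative vertex with a wall ends with 1/4 − 2/8 = 0. Neither kind has three black neighbours. A negative vertex without a wall ends with 0.439 − 3/8 = 0.064.

*High white vertices.* Suppose such a vertex has degree d and meets i cut edges. It has at most i black neighbours, so it needs at most 0.011(i − 2)⁺ − 0.186(d − 3). Its final charge is

1/2 − d/8 + 0.1085·i(i − 1)/(d − 1) − i/8.

With y = d − 1 ≥ 3, the required inequality becomes

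0.003 + 0.061y + 0.1085·i(i − 1)/y ≥ i/8 + 0.011(i − 2)⁺.

- For i ≤ 1, the left side is at least 0.186 > 1/8.
- For i = 2, the left side is increasing in y ≥ 3 and exceeds 0.258 at y = 3.
- For i ≥ 3, use AM–GM and √(i(i − 1)) ≥ i − 0.6. The left side is at least 0.003 + 0.162(i − 0.6), which exceeds the right side by 0.026i − 0.0722 > 0.

The total charge is Val(x), so (2) follows. ∎

## 6. Finding a good Gaussian orientation

The vector of Proposition 8 depends on the unknown set I. We now show that an algorithm can nevertheless match its value.

**Proposition 9.** Fix ε > 0. One can find an independent set of H of size at least Val(x) − εn for every admissible x. This can be done deterministically in polynomial time, or in O(n log³ n) time with success probability at least 1 − 1/n.

*Proof.* Assume H is nonempty, and let N = |E(H)| ≤ 3n/2. Let x be an admissible vector of maximum value. Take a constant δ > 0 that is small compared with ε, and take ξ from Lemma 7.

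**Step 1: a concave objective.** Let ‖·‖₁ be the entrywise ℓ₁ norm. For a d × d matrix Γ, define

Φ_d(Γ) = max ( E val(z) − K‖Γ − E[zzᵀ]‖₁ ),

where the maximum is over all distributions on patterns z ∈ ℝ^d.

The expression being maximized is jointly concave in Γ and the distribution, so Φ_d is concave. It is also K-Lipschitz in ‖·‖₁. At a symmetric Γ, a linear program of constant size gives its value and a symmetric supergradient with entries in [−K, K].

We choose the constant K so that

ω(Γ + ξ·Id) ≥ Φ_d(Γ) − 2δ  for all Γ ⪰ 0.  (3)

This is possible for the following reason. The matrices E[zzᵀ] form a compact set, and Γ ↦ ω(Γ + ξ·Id) is continuous on positive semidefinite matrices. So there is γ > 0 such that moving a distance at most γ from a matrix E[zzᵀ] changes this function by at most δ. Take K = 1/γ. If the maximizing distribution has ‖Γ − E[zzᵀ]‖₁ ≤ γ, then (3) follows from Lemma 7. Otherwise Φ_d(Γ) < 0, and (3) is trivial.

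Consider symmetric matrices X indexed by the edges of H and one dummy index. Put

X[v] = (σ_{v,e} σ_{v,e′} X_{ee′})_{e,e′∋v},

Φ(X) = Σ_v Φ_{d(v)}(X[v]),  |X| = Σ_v ‖X[v]‖₁.

By (3), if X ⪰ 0, then a centred Gaussian vector with covariance X + ξ·Id has at least Φ(X) − 2δn sources in expectation.

The function Φ is concave and K-Lipschitz in the seminorm |·|. Adding the local supergradients gives, in O(N) time, a supergradient M with O(N) nonzero entries. It satisfies |⟨M, X⟩| ≤ K|X| for all X. Its absolute row sums, and hence its spectral norm, are at most C = 18K.

Let R = 2N. Since ‖x‖² ≤ 1.44N, we can extend xxᵀ by a nonnegative dummy diagonal entry to a matrix X* ⪰ 0 of trace R. It satisfies Φ(X*) ≥ Val(x).

**Step 2: optimization.** Fix a small constant η ≤ 1/C. For t = 1, …, T, define

Y_t = η(M₁ + … + M_{t−1}),  X_t = R·exp(Y_t)/tr exp(Y_t).

In round t we compute, in factored form, a matrix W_t ⪰ 0 of trace R with |W_t − X_t| ≤ δN/K; see Step 3. We let M_t be the supergradient of Φ at W_t.

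The Golden–Thompson inequality states that tr exp(A + B) ≤ tr(exp A · exp B) for symmetric A and B. Together with exp(ηM_t) ⪯ (1 + η²C²)·Id + ηM_t, it gives

ln tr exp(Y_{t+1}) ≤ ln tr exp(Y_t) + η⟨M_t, X_t⟩/R + η²C².

Also, ln tr exp(Y_{T+1}) ≥ λ_max(Y_{T+1}) ≥ ⟨Y_{T+1}, X*⟩/R. Summing over t yields

(1/T) Σ_t ⟨M_t, X* − X_t⟩ ≤ R(ηC² + ln(N + 1)/(ηT)).

For small enough η and a suitable T = O(log n), the right side is at most δN. By concavity,

Φ(X*) − Φ(W_t) ≤ ⟨M_t, X* − W_t⟩ ≤ ⟨M_t, X* − X_t⟩ + δN.

Hence the best matrix W among the W_t satisfies Φ(W) ≥ Val(x) − 2δN.

**Step 3: computing W_t.** Write Y = Y_t and B = exp(Y), and let θ > 0 be a small constant. The matrix Y has O(N) nonzero entries and spectral norm O(log n). So a Taylor polynomial L of exp(Y/2) of degree O(log n) satisfies

(1 − θ)B ⪯ L² ⪯ (1 + θ)B.

In particular, |(L²)_{ee′} − B_{ee′}| ≤ θ(B_{ee} + B_{e′e′}).

Let Ω be a fresh (N + 1) × k matrix of independent centred Gaussians of variance 1/k, where k = O(log n). By the Johnson–Lindenstrauss lemma, with probability at least 1 − 1/(2nT), multiplication by Ω preserves the inner product of any two rows p, q of L up to θ(‖p‖² + ‖q‖²).

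In that event, each entry of (LΩ)(LΩ)ᵀ differs from the corresponding entry B_{ee′} by O(θ)(B_{ee} + B_{e′e′}). Let W_t be this matrix scaled to have trace R. Since degrees are bounded, |W_t − X_t| = O(θR). This is at most δN/K for small θ.

Computing LΩ by sparse multiplication takes O(n log² n) time. Only O(N) entries of W_t are needed, and each takes O(log n) time. All T rounds therefore take O(n log³ n) time.

**Step 4: sampling.** Write W = ZZᵀ, where Z has O(log n) columns. Sample Zg + √ξ·g′, with g and g′ independent standard Gaussian vectors, and take its sources.

The expected number of sources is at least Φ(W) − 2δn ≥ Val(x) − 5δn. There are never more than n sources, so a sample has at least Val(x) − 6δn of them with probability at least δ. Taking the best of O(log n) samples proves the randomized statement.

**Step 5: derandomization.** Use Ω = Id in Step 3. This gives W = ZZᵀ deterministically in polynomial time, with Z having N + 1 columns.

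Let Ω′ be an (N + 1) × k matrix with unbiased, 4-wise independent entries ±1/√k, where k is now a large constant. Put Z′ = ZΩ′ and W′ = Z′Z′ᵀ. The entry W′_{ee′} has mean W_{ee′} and variance at most 2W_{ee}W_{e′e′}/k. Hence E|W′ − W| = O(N/√k).

The sample space can be taken to have polynomial size. By enumerating it, we find Z′ with |W′ − W| ≤ δN/K. Then Φ(W′) ≥ Val(x) − 3δN.

For fixed g ∈ ℝ^k, let h(g) be the expected number of sources of Z′g + √ξ·g′. This is an explicit sum of products of normal distribution functions, and 0 ≤ h ≤ n. The squared norms of the edge rows of Z′ sum to O(N), so their norms also sum to O(N). Thus h is O(N)-Lipschitz.

Since k is constant, a fixed finite net of a sufficiently large ball in ℝ^k contains a point g with

h(g) ≥ E h − δn ≥ Φ(W′) − 3δn,

where E h is the mean of h under the standard Gaussian distribution. Choose the best point of the net. The edge signs are now independent, so we can fix them one at a time by conditional expectations.

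The resulting set of sources has size at least Val(x) − 3δN − 3δn ≥ Val(x) − 8δn. ∎

## 7. Proofs of the main results

### Proof of Theorem 1

Compute H by Lemma 3, and let H₃ be its subgraph induced by the vertices of degree 3. Compute three independent sets:

- S, by Proposition 9;
- A₁, by Lemma 4 applied to H₃;
- A₂, by Lemma 4 applied to H.

Lift the largest of them to G.

Use the notation of Section 5. The set I ∩ V(H₃) has size α − b, and Q(H₃, I ∩ V(H₃)) = |U|. Therefore

|S| ≥ 0.814α + 0.306b + 0.1005|U| + 0.011Q − 0.186P − εn,

|A₁| ≥ α − b − |U|/c − εn,

|A₂| ≥ α − Q/c − εn.

**(a)** Take c = 3 and the deterministic version of Proposition 9. Average the three inequalities with weights 0.75, 0.226 and 0.024. The coefficients of b, |U| and Q are, respectively,

0.2295 − 0.226,  0.075375 − 0.226/3,  0.00825 − 0.008.

All three are positive. So the largest set has size at least 0.8605α − 0.1395P − εn.

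By Lemma 3, the output has size at least 0.8605·α(G) − εn. Since α(G) ≥ n/4, the choice ε = 10⁻⁴ makes this at least 0.86·α(G).

**(b)** Take c = 2 and the randomized version of Proposition 9. The total time is O(n log³ n).

Average the first two inequalities with weights 0.82 and 0.18, and use Q ≥ |U|. The coefficients of b and |U| are 0.82·0.306 − 0.18 and 0.82·0.1115 − 0.09, which are both positive. So the largest set has size at least 0.84748α − 0.15252P − εn.

By Lemma 3, the output has size at least (0.84748 − 4ε)·α(G). Since 1/1.18 < 0.84746, the choice ε = 10⁻⁶ completes the proof. ∎

### Proof of Corollary 2

Let τ denote the vertex cover number. The Nemhauser–Trotter theorem [NT] gives a vertex set V₁ and an induced subgraph G′ of G − V₁ with the following properties:

- adding V₁ to any vertex cover of G′ gives a vertex cover of G;
- τ(G) = |V₁| + τ(G′);
- α(G′) ≤ τ(G′).

They are found by one bipartite matching computation, which takes O(n^{3/2}) time on subcubic graphs.

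The complement in G′ of an independent set of size at least rα(G′) is a vertex cover of size at most

τ(G′) + (1 − r)α(G′) ≤ (2 − r)τ(G′).

Apply Theorem 1 with r = 0.86 and with r = 1/1.18, and add V₁. ∎

## References

[AK] S. Arora and S. Kale. A combinatorial, primal-dual approach to semidefinite programs. STOC 2007.

[BFu] P. Berman and T. Fujito. On approximation properties of the independent set problem for low degree graphs. *Theory of Computing Systems* 32 (1999), 115–132.

[BFü] P. Berman and M. Fürer. Approximating maximum independent set in bounded degree graphs. SODA 1994, 365–371.

[CC] M. Chlebík and J. Chlebíková. On approximability of the independent set problem for low degree graphs. SIROCCO 2004, 47–56.

[CGM] M. Cygan, F. Grandoni and M. Mastrolilli. How to sell hyperedges: the hypermatching assignment problem. SODA 2013.

[CKJ] J. Chen, I. Kanj and W. Jia. Vertex cover: further observations and further improvements. *Journal of Algorithms* 41 (2001), 280–301.

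[EIO] L. Engebretsen, P. Indyk and R. O'Donnell. Derandomized dimensionality reduction with applications. SODA 2002.

[GW] M. Goemans and D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *Journal of the ACM* 42 (1995), 1115–1145.

[HS] C. Hurkens and A. Schrijver. On the size of systems of sets every t of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. *SIAM Journal on Discrete Mathematics* 2 (1989), 68–72.

[HV] V. Harangi and B. Virág. Independence ratio and random eigenvectors in transitive graphs. *Annals of Probability* 43 (2015), 2810–2840.

[HY] M. Halldórsson and K. Yoshihara. Greedy approximations of independent sets in low degree graphs. ISAAC 1995, 152–161.

[KMZ] P. Krysta, M. Mari and N. Zhi. Ultimate greedy approximation of independent sets in subcubic graphs. SODA 2020; *Algorithmica* (2024); arXiv:2001.11997.

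[NT] G. Nemhauser and L. Trotter. Vertex packings: structural properties and algorithms. *Mathematical Programming* 8 (1975), 232–248.

[St] D. Steurer. Fast SDP algorithms for constraint satisfaction problems. SODA 2010.
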